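# Phonon line shape in the strongly coupled Hubbard-Holstein model at arbitrary electron filling

Claude

*Autonomous unpublished manuscript*

## Abstract

The zero-temperature phonon spectrum of the Hubbard-Holstein model is derived in the strong-coupling limit for every filling $n$ and every dimension, with estimates uniform in the system size. The hopping may be much smaller or much larger than the phonon energy, provided it is small compared with the electron-phonon coupling. The center of the phonon line is an explicit bond average, which reduces at $n=1$ to the formula of Hotta and Takada. The whole line is the spectral density of a lattice Laplacian on the frozen charges. This is proved when the local spins form only finite clusters, and otherwise under the condition that their bond energies have no static fluctuations. In the CDW regime the mean shift is proportional to $1-|1-n|$, and the width is at least $|1-n|/\sqrt{n(2-n)}$ times the shift. Doping therefore destroys the sharp phonon mode. In the SDW regime of the chain the mean shift is obtained in closed form for all $n$.

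## I. Introduction

In molecular conductors and many transition-metal oxides, the electrons repel each other and also distort the lattice around them. The carrier concentration is the main experimental variable in these materials, and optical phonons are a convenient probe of the local charge state. It is therefore natural to ask how a phonon line changes with the electron filling $n$.

The simplest setting is the Hubbard-Holstein (HH) model. It has a hopping $t$, an on-site repulsion $U_{ee}$, and local phonons of energy $\omega_0$ coupled to the density with strength $g$ [1]. We write $U_{ph}=g^2/\omega_0=\alpha\omega_0$ and $U=U_{ee}-2U_{ph}$. We call $U<0$ the charge-density-wave (CDW) regime and $U>0$ the spin-density-wave (SDW) regime, without assuming long-range order.

Alexandrov and Capellmann [2] calculated the softening of phonons by small polarons above the ordering temperature. Hotta and Takada (HT) [3] treated the ground state at $n=1$ for $t\ll\omega_0\ll U_{ph}$ and obtained

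$$
\frac{\delta\omega_0(\mathbf q)}{\omega_0}=\frac{1+\delta}{2}\Big(\frac{t}{U_{ph}}\Big)^2\Big(\frac{2U_{ph}}{2U_{ph}+|U|}\Big)^3\Lambda(\mathbf q),\qquad
\Lambda(\mathbf q)=\sum_{\mathbf a}(1-\cos\mathbf q\cdot\mathbf a). \tag{1.1}
$$

Here $\mathbf a$ runs over the nearest-neighbor vectors. In the CDW regime $\delta=0$. In the SDW regime $(1+\delta)/2$ is the singlet probability of a bond in the Heisenberg ground state. Their argument combines perturbation theory with a trial one-phonon state suggested by short chains. They left the dependence on $n$ as an open problem, and mentioned the form $n(2-n)$ of Ref. [2] as a possibility for $U=0$.

Later work has approached the question from several sides. Phonon spectra at half filling have been computed by quantum Monte Carlo methods [4], and the local modes of a single polaron are well understood [5]. For classical ions, small oscillations about static polaron configurations were studied by Aubry and co-workers [6], and numerically for inhomogeneous backgrounds in Ref. [7]. The picture of phonons as normal modes of a frozen charge pattern goes back to these studies. The strong-coupling ground states of the doped HH model were analyzed by Han, Kivelson, and Yao [8], building on Ref. [9]. We know of no controlled result for the phonon spectrum of the quantum model at finite doping and zero temperature.

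In this paper we give such a result. It extends Eq. (1.1) in four ways.

1. The filling is arbitrary.
2. The condition $t\ll\omega_0$ is replaced by $t\ll g$, which reaches far into the adiabatic region.
3. The shape of the line is obtained in addition to its center.
4. The result is proved from the HH Hamiltonian, uniformly in the system size.

The result for the center is unconditional. The result for the shape needs an extra condition only when singly occupied sites percolate.

In Sec. II we define the model and the limit. In Sec. III we derive an effective Hamiltonian and an equation of motion for the phonons. In Sec. IV we obtain the line shape and its dependence on $n$. Section V lists what remains open. Technical proofs are given in Appendices A, B, and C. We set $\hbar=1$.

## II. Hubbard-Holstein model

We consider a periodic $d$-dimensional hypercubic lattice with $N=L^d$ sites, $L$ even, and coordination number $z=2d$. The Hamiltonian is

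$$
H=K-\mu\sum_i\rho_i+U_{ee}\sum_i n_{i\uparrow}n_{i\downarrow}+g\sum_i\rho_iX_i+\omega_0\sum_i a_i^\dagger a_i . \tag{2.1}
$$

Here $\rho_i=n_{i\uparrow}+n_{i\downarrow}$ and $X_i=a_i+a_i^\dagger$. The hopping term is $K=-t\sum_{i,j}T_{ij}$, where $T_{ij}=\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}$ and the sum runs over ordered pairs of neighbors.

Let $P_i=i(a_i^\dagger-a_i)=-2i\,\partial/\partial X_i$ and $\eta_i=X_i+2\sqrt\alpha\,\rho_i$. Up to a constant, $H=K+\sum_ih_i$ with

$$
h_i=\frac{\omega_0}{4}\big(P_i^2+\eta_i^2-2\big)+e(\rho_i),\qquad
e(m)=\frac U2m(m-1)-(\mu+U_{ph})m+e_0 . \tag{2.2}
$$

We choose $e_0$ so that the minimum of $e(m)$ over $m=0,1,2$ is zero.

Fix $0<n<2$. We choose $\mu$ so that a mixture of ground states has mean filling $n$, and we average the mixture over the lattice symmetries. This allows for phase separation. We represent the mixture by a unit vector $\psi$ in a space enlarged by an auxiliary factor. With $E_0$ the ground-state energy and $\mathcal H=H-E_0$, we have $\mathcal H\psi=0$.

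By the strong-coupling limit we mean

$$
\alpha\to\infty,\quad L\to\infty,\quad U/U_{ph}\to u,\quad t/g\to0,\quad t/\omega_0\ge e^{-o(\alpha)}, \tag{2.3}
$$

with $u$ finite. No relation between $L$ and $\alpha$ is required. We use the abbreviations

$$
\epsilon=\frac t{U_{ph}},\qquad J=\frac{t^2}{U_{ph}},\qquad \gamma=\omega_0\epsilon^2,\qquad y=\frac2{2+|u|}. \tag{2.4}
$$

The phonon shift is of order $\gamma$, so we measure it by the operator $\mathcal L=(\omega_0-\mathcal H)/\gamma$. Let $I$ project on $\omega_0/2\le\mathcal H\le3\omega_0/2$. This window excludes the low-frequency charge mode. With $X_{\mathbf q}=N^{-1/2}\sum_ie^{i\mathbf q\cdot\mathbf R_i}X_i$, the limiting line shape $\nu_{\mathbf q}$ is defined by

$$
\frac1N\sum_{\mathbf q}\big(IX_{\mathbf q}\psi,\;F(\mathbf q,\mathcal L)\,IX_{\mathbf q}\psi\big)\longrightarrow\int\!\frac{d^dq}{(2\pi)^d}\int\nu_{\mathbf q}(d\lambda)\,F(\mathbf q,\lambda) \tag{2.5}
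$$

for bounded continuous $F$. Thus $\nu_{\mathbf q}$ is the phonon spectral function at the energy $\omega_0-\gamma\lambda$, seen with arbitrarily fine but fixed resolution in $\mathbf q$ and $\lambda$.

We add three remarks.

(1) Since $\gamma/J=1/\alpha$ and $J/\omega_0=(t/g)^2$, the scales are ordered as $\gamma\ll J\ll\omega_0\ll U_{ph}$. Spin motion is fast compared with the phonon shift, whereas charge motion will turn out to be exponentially slow.

(2) We pass to subsequences where necessary, and our statements hold for every limit point. We write $\langle O\rangle=\lim(\psi,O\psi)$ for local electronic operators $O$ that commute with every $\rho_i$. Such operators will be called charge conserving.

(3) The constants $C$ and $c$ are independent of $\alpha$, $t$, and $L$. A term is called negligible if it carries a factor $e^{-c\alpha}$. By Eq. (2.3), such a factor is smaller than any power of $\epsilon$ or $1/\alpha$.

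## III. Effective Hamiltonian in the strong-coupling region

### A. Low-energy states and frozen charges

Let $\Pi$ project on $\mathcal H\le\kappa$, where $\kappa=[(t+\omega_0)g]^{1/2}$. Then $t+\omega_0\ll\kappa\ll g$, and $\theta=\kappa/g\to0$. Our method is to estimate local operators on the range of $\Pi$.

Let $K_i$ be the part of $K$ on the bonds at site $i$, so that $\|K_i\|\le2zt$. In $H-K_i$ this site is decoupled, and the lowest eigenvalue is within $2zt$ of $E_0$. Hence

$$
\mathcal H\ge h_i-4zt,\qquad\|h_i\Pi\|\le\kappa+4zt . \tag{3.1}
$$

The second bound gives

$$
\|P_i^2\Pi\|+\|\eta_i^2\Pi\|\le C\kappa/\omega_0 . \tag{3.2}
$$

The first bound gives $(\psi,e(\rho_i)\psi)\le4zt$. Thus $\mu/U_{ph}$ is bounded, since otherwise $n$ would tend to 0 or 2, and we may assume that each $e(m)/U_{ph}$ converges. We call the charge $m$ *admissible* if this limit is zero. Other charges have vanishing probability.

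Each admissible $m$ gives a potential well centered at $X=-2\sqrt\alpha\,m$. Fix $0<r\le1/4$ so small that $e(m)\ge r^2U_{ph}/4$ for inadmissible $m$. Let $\chi_m(X)$ equal 1 within a distance $r\sqrt\alpha/2$ of the center and vanish beyond $r\sqrt\alpha$. We use a fixed rescaled profile for which $0\le\chi_m\le1$ and both $\chi_m$ and $(1-\chi_m^2)^{1/2}$ are smooth. With sums over admissible $m$, define

$$
\xi_i=\sum_m\chi_m(X_i)\,(X_i+2\sqrt\alpha\,m),\qquad
R_i^\sigma=\sum_m\chi_m(X_i)\,\delta_{\rho_i,m+\sigma},\qquad G_i=R_i^0 . \tag{3.3}
$$

Here $\xi_i$ is the vibration within a well, and $|\xi_i|\le|\eta_i|$. The operator $R_i^\sigma$ detects $\sigma$ electrons in excess of the well label.

We call the region farther than $r\sqrt\alpha/2$ from all the centers the *tail*. Appendix A shows that $1$, $P_i$, and $\eta_i$, restricted to the tail, are negligible on the range of $\Pi$. Since $K$ commutes with every $X_i$, it follows that $[H,\chi_m(X_i)]\Pi$ is negligible. In this sense the charges are frozen. Appendix A also gives

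$$
\|R_i^\sigma\Pi\|\le C\epsilon\quad(\sigma\ne0),\qquad\|(1-G_i)\Pi\|\le C\epsilon . \tag{3.4}
$$

### B. Virtual hopping

Moving an electron from $j$ to $i$ at fixed ion positions costs $\Delta_{ij}+g(\xi_i-\xi_j)$. The weight of this process is $W_{ij}$, where

$$
\Delta_{ij}=2U_{ph}+U(\rho_i-\rho_j+1),\qquad W_{ij}=T_{ji}T_{ij}. \tag{3.5}
$$

For $(\rho_i,\rho_j)=(0,1),(1,2),(0,2),(1,1)$, the weight equals $1,1,2,2Q_{ij}$, respectively, and otherwise it vanishes. Here $Q_{ij}$ projects on the singlet of two singly occupied sites.

If charge 1 is admissible then $u\ge0$, and if 0 and 2 are both admissible then $u\le0$. For admissible pairs with $W_{ij}\ne0$, the ratio $\Delta_{ij}/U_{ph}$ therefore tends to $2$ or $2+|u|$. Ratios $W_{ij}/\Delta_{ij}^k$ are understood to be zero for inadmissible pairs.

Let $G$ be the product of the $G_k$ over a fixed finite set containing $i$, $j$, and their neighbors, and put

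$$
Y_{ij}=t\,T_{ij}\,G\,[\Delta_{ij}+g(\xi_i-\xi_j)]^{-1}.
$$

The denominator is at least $U_{ph}$ wherever it is needed. The basic estimate, proved in Appendix A, is

$$
R_i^{+1}\Pi\simeq\sum_jY_{ij}\Pi,\qquad R_i^{-1}\Pi\simeq\sum_jY_{ji}\Pi,\qquad R_i^{\pm2}\Pi\simeq0, \tag{3.6}
$$

with errors of norm at most $C\epsilon\kappa/U_{ph}$.

### C. Spin-charge Hamiltonian

We define a dimensionless Hamiltonian and a bond weight by

$$
H_{\rm eff}=-\sum_{i,j}\frac{U_{ph}W_{ij}}{\Delta_{ij}},\qquad
w_{ij}=2U_{ph}^3\Big(\frac{W_{ij}}{\Delta_{ij}^3}+\frac{W_{ji}}{\Delta_{ji}^3}\Big). \tag{3.7}
$$

Their limiting values on an admissible bond are as follows.

| Charges on the bond | Term in $H_{\rm eff}$ | $w_{ij}$ |
|---|---|---|
| $(0,0)$, $(2,2)$ | $0$ | $0$ |
| $(0,1)$, $(1,2)$ | $-1/2$ | $1/4$ |
| $(0,2)$ | $-y$ | $y^3/2$ |
| $(1,1)$ | $-2yQ_{ij}$ | $y^3Q_{ij}$ |

The operator $JH_{\rm eff}$ is the known strong-coupling Hamiltonian [3,8]. We need the following precise version of the statement that it governs the spin dynamics. Let $O$ be charge conserving, and let $\hat O$ be $O$ times the product of the $G_k$ over its support. Then, as shown in Appendix A,

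$$
\Pi[H,\hat O]\Pi=J\,\Pi[H_{\rm eff},O]\Pi+o(J). \tag{3.8}
$$

### D. Equation of motion for the phonons

Put $B_i^\dagger=(\xi_i-iP_i)/2$. We have the exact relations $[H,X_i]=-i\omega_0P_i$ and $[H,P_i]=i\omega_0\eta_i$. Off the tail, $\eta_i=\xi_i+2\sqrt\alpha\sum_\sigma\sigma R_i^\sigma$. Up to negligible terms, therefore,

$$
[H,B_i^\dagger]\Pi=\Big(\omega_0B_i^\dagger+g\sum_\sigma\sigma R_i^\sigma\Big)\Pi . \tag{3.9}
$$

Off the tail $R_i^\sigma$ is a projector, so we may replace $\Pi R_i^\sigma\Pi$ by $(R_i^\sigma\Pi)^\dagger R_i^\sigma\Pi$ and insert Eq. (3.6). Terms with two different neighbors vanish, because they leave different charges on those neighbors. We obtain

$$
\Pi\sum_\sigma\sigma R_i^\sigma\,\Pi=t^2\sum_j\Pi G\Big\{\frac{W_{ij}}{[\Delta_{ij}+g(\xi_i-\xi_j)]^2}-\frac{W_{ji}}{[\Delta_{ji}-g(\xi_i-\xi_j)]^2}\Big\}G\Pi+O\Big(\frac{\epsilon^2\kappa}{U_{ph}}\Big). \tag{3.10}
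$$

We expand to first order in $\xi$. By Eq. (3.2), the remainder is again $O(\epsilon^2\kappa/U_{ph})$.

The zeroth-order term does not depend on the spins. The two fractions cancel on a $(1,1)$ bond, and $W_{ij}$ is a number on all other bonds. Replacing the charges by the well labels costs $O(\epsilon^3)$. This turns the term into a function $D_i$ of the coordinates, of size $\epsilon^2$, that is conserved up to negligible terms.

The first-order term, multiplied by $g$, is $-\gamma\sum_jw_{ij}(\xi_i-\xi_j)$. Dropping the factors $G$ from it costs $O(\gamma\epsilon\sqrt{\kappa/\omega_0})$.

All the resulting errors in Eq. (3.9) are $O(\gamma\theta)$, because

$$
g\epsilon^2\kappa/U_{ph}=\gamma\theta,\qquad g\epsilon^3=\gamma t/g,\qquad\epsilon\sqrt{\kappa/\omega_0}\le\theta .
$$

Finally, set $A_i^\dagger=B_i^\dagger+\sqrt\alpha\,D_i$. The added term has norm $O(\sqrt\alpha\,\epsilon^2)$, which tends to zero. We arrive at

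$$
\Big\|\Pi\Big([H,A_i^\dagger]-\omega_0A_i^\dagger+\gamma\sum_jM_{ij}\xi_j\Big)\Pi\Big\|\le C\gamma\theta . \tag{3.11}
$$

Here $M$ is the lattice Laplacian with the weights $w_{ij}$, that is, $(Mx)_i=\sum_jw_{ij}(x_i-x_j)$.

## IV. Phonon line shape

### A. Ground state

Appendix B proves the following variational property.

*The state $\langle\cdots\rangle$ minimizes $H_{\rm eff}$ per site among all translation-invariant states with the same concentrations of the charges 0, 1, and 2.*

For $u\ne0$ these concentrations are fixed by $n$. By particle-hole symmetry we may take $n\le1$. We use the following consequences.

(i) For $u<0$, only empty and doubly occupied sites occur. A bond is of type $(0,2)$ with probability at most $n$, with equality exactly when no two bipolarons are adjacent. A mixture of the checkerboard and the empty lattice attains this bound. Hence bipolarons are never adjacent.

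(ii) For $u>0$, only the charges 0 and 1 occur, and $y=\lim2U_{ph}/U_{ee}$. Up to a term proportional to the electron number, $H_{\rm eff}$ is the sum of $1-2yQ_{ij}$ over the $(1,1)$ bonds. For $y<1/2$ and $n\le1/2$, electrons are therefore never adjacent, as noted in Ref. [8].

(iii) For $u>0$, $y<1/(2z)$, and $n>1/2$, holes are never adjacent. This is shown in Appendix C, where the chain is also solved for all $n$.

(iv) Every finite connected cluster of singly occupied sites is in its lowest spin state. Otherwise, resetting all clusters of some given shape would lower the energy per site without changing the charges.

### B. One-phonon excited states

We first show that $B_i\psi\to0$. The adjoint of Eq. (3.11), applied to $\psi$, gives

$$
\|(\mathcal H+\omega_0)\Pi A_i\psi\|\le C\gamma\sqrt{\kappa/\omega_0},
$$

so $\Pi B_i\psi\to0$. Equation (3.2) gives $\|\mathcal HB_i\psi\|=\|[H,B_i]\psi\|\le C\sqrt{\omega_0\kappa}$. Therefore $\|(1-\Pi)B_i\psi\|\le C\sqrt{\omega_0/\kappa}\to0$. The same bound holds for $(1-\Pi)B_i^\dagger\psi$.

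Define $\Psi_i=\Pi A_i^\dagger\psi$. The vectors $\Psi_i$, $B_i^\dagger\psi$, $\xi_i\psi$, and $-iP_i\psi$ now differ by $o(1)$ in norm. The $B_i$ commute with electronic operators, and $[B_j,B_i^\dagger]=\delta_{ij}$ off the tail. For charge-conserving $O$, it follows that

$$
(\Psi_j,O\Psi_i)\to\delta_{ij}\langle O\rangle . \tag{4.1}
$$

Applying Eq. (3.11) to $\psi$, we find

$$
\mathcal L\Psi_i=\Pi\sum_jM_{ij}\Psi_j+o(1). \tag{4.2}
$$

In particular, $\|\mathcal L\Psi_i\|\le C$. From here on we may use the limiting weights in the table. Since $\mathcal HX_i\psi=-i\omega_0P_i\psi$, we also have

$$
IX_i\psi=\omega_0\mathcal H^{-1}I\,(\Psi_i+o(1))=\Psi_i+o(1). \tag{4.3}
$$

By Eq. (4.3), the Fourier coefficients in $\mathbf q$ of the measure in Eq. (2.5) are the limits of $(\Psi_k,F(\mathcal L)\Psi_i)$. The bound on $\|\mathcal L\Psi_i\|$ ensures that neither weight nor first moment escapes to infinity. Equation (4.1) then shows that $\nu_{\mathbf q}$ has total weight 1. Equations (4.1) and (4.2) show that its mean is the Fourier transform of $\langle M_{ik}\rangle$, which is $\langle w\rangle\Lambda(\mathbf q)$.

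To obtain the whole line, we must deal with the spin operators in $M$. They fluctuate on the scale $J\gg\gamma$, so we expect motional narrowing [10]. For a bond $b$, let $\bar w_b$ be the conditional expectation of $w_b$ given all the charges. Let $\bar M$ be the Laplacian with the weights $\bar w_b$. We introduce the following condition.

**(S)** For every bond $b$ and every $\tau>0$, there is a local charge-conserving operator $O_b$ such that $Z=w_b-\bar w_b-[H_{\rm eff},O_b]$ satisfies $\langle Z^\dagger Z\rangle<\tau^2$.

In words, the spin fluctuation of a bond has no zero-frequency part. Valence-bond order would violate this condition.

**Condition (S) holds if all spin clusters are finite.** Only $(1,1)$ bonds need to be considered. Let $b$ lie in a cluster with Hamiltonian $H_{\rm cl}$, lowest energy $E_{\rm cl}$, and ground-state projector $\mathcal Q$. By the Lieb-Mattis theorem [11], the ground space of a connected bipartite Heisenberg antiferromagnet is a single spin multiplet. Since $w_b$ is a spin scalar, $\mathcal Qw_b\mathcal Q$ is a multiple of $\mathcal Q$. By (iv), this multiple is $\bar w_b$. The operator

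$$
O_b=(H_{\rm cl}-E_{\rm cl})^{-1}(1-\mathcal Q)w_b\mathcal Q
$$

then gives $Z\mathcal Q=0$. We multiply it by the indicator function of the cluster and sum over clusters up to a large size. The remaining clusters have arbitrarily small probability, which proves (S).

**Derivation of the line shape from (S).** Take a nonreal $\zeta$ with $|\zeta|>2z$, and let $\mathcal G=(\mathcal L-\zeta)^{-1}$. We need three facts.

(a) $\|\mathcal G(1-\Pi)\|\to0$, because $(\kappa-\omega_0)/\gamma\to\infty$.

(b) If $f$ is a local function of the charges, then $\|[\mathcal G,f]\Pi\|\to0$. To see this, let $\tilde f$ be the same function of the well labels, built from the $\chi_m$. Then $(f-\tilde f)\Pi=O(\epsilon)$, and $[\mathcal G,\tilde f]\Pi=-\mathcal G[\mathcal L,\tilde f]\Pi\mathcal G$ is negligible.

(c) For charge-conserving $O$, fact (a) and Eq. (3.8) give

$$
\mathcal G[H_{\rm eff},O]\Psi_j=-\alpha^{-1}\mathcal G\Pi(\mathcal L\hat O-\hat O\mathcal L)\Psi_j+o(1)\to0 .
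$$

Here we used that $\mathcal G\mathcal L$ and $\mathcal L\Psi_j$ are bounded.

Now approximate $\bar w_b$ in mean square, to within $\tau$, by a local function $f_b$ of the charges with $0\le f_b\le1$. Choose $f_b$ and $O_b$ covariantly under translations, and let $M^f$ be the Laplacian with the weights $f_b$. In Eq. (4.2), write $w_b=f_b+[H_{\rm eff},O_b]+Z_b$ and apply $\mathcal G$. By Eq. (4.1), $\|Z_b\Psi_j\|\le2\tau+o(1)$. Facts (a)–(c) then give

$$
\sum_j(M^f-\zeta)_{ij}\,\mathcal G\Psi_j=\Psi_i+O(\tau)+o(1), \tag{4.4}
$$

uniformly in $i$.

On bounded families of vectors, $M^f$ has norm at most $2z<|\zeta|$. We can therefore invert Eq. (4.4) by the Neumann series. Each term of the series is a local function of the charges, so Eq. (4.1) applies to it. Taking the limit (2.3) and then $\tau\to0$, we obtain

$$
(\Psi_k,\mathcal G\Psi_i)\to\big\langle(\bar M-\zeta)^{-1}_{ik}\big\rangle . \tag{4.5}
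$$

By analyticity in $\zeta$, this determines the limiting measure.

### C. Asymptotically exact expression

Let $p_{mm'}$ be the probability that a bond joins the charges $m$ and $m'$, in either order. We have proved the following result.

**Theorem.** *In the limit (2.3), for any $d$, $u$, and $0<n<2$, the following statements hold for almost every $\mathbf q$.*

*(1) The line $\nu_{\mathbf q}$ has total weight 1. Its center lies below $\omega_0$ by*

$$
\delta\omega_0(\mathbf q)=\omega_0\Big(\frac t{U_{ph}}\Big)^2\langle w\rangle\,\Lambda(\mathbf q),\qquad
\langle w\rangle=\frac{p_{01}+p_{12}}4+y^3\Big(\frac{p_{02}}2+\langle Q\rangle\Big). \tag{4.6}
$$

*(2) If (S) holds, then for nonreal $\zeta$ with $|\zeta|>2z$,*

$$
\int\frac{\nu_{\mathbf q}(d\lambda)}{\lambda-\zeta}=\sum_{\mathbf R}e^{i\mathbf q\cdot\mathbf R}\big\langle(\bar M-\zeta)^{-1}_{0\mathbf R}\big\rangle . \tag{4.7}
$$

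*(3) Condition (S) holds whenever the singly occupied sites form no infinite cluster. In particular, it holds for $u<0$ at every filling.*

At $n=1$, Sec. IV A gives $p_{02}=1$ for $u<0$ and $\langle Q\rangle=(1+\delta)/2$ for $u>0$. Equation (4.6) then becomes Eq. (1.1). The HT formula is thus proved, and it remains valid for $\omega_0\ll t\ll g$. At this filling $\bar w_b$ is uniform, so Eq. (4.7) gives a single sharp line. For $u>0$, this last conclusion is subject to (S).

### D. Dependence on the filling

**CDW regime.** By (i), $p_{02}=1-|1-n|$. In every dimension, therefore,

$$
\frac{\delta\omega_0(\mathbf q)}{\omega_0}=\frac{1-|1-n|}{2}\Big(\frac t{U_{ph}}\Big)^2\Big(\frac{2U_{ph}}{2U_{ph}+|U|}\Big)^3\Lambda(\mathbf q). \tag{4.8}
$$

The shift has a cusp at half filling. Uncorrelated bipolarons would instead give $p_{02}=n(2-n)/2$, which is the parabolic law mentioned in Sec. I.

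Next we bound the width $\Gamma(\mathbf q)$, defined as $\gamma$ times the standard deviation of $\nu_{\mathbf q}$. By Eq. (4.7), the second moment of $\nu_{\mathbf q}$ is

$$
\Big\langle\Big|\sum_{\mathbf a}\bar w_{0\mathbf a}(1-e^{i\mathbf q\cdot\mathbf a})\Big|^2\Big\rangle\ge\langle\mathcal Z^2\rangle,\qquad
\mathcal Z=\sum_{\mathbf a}\bar w_{0\mathbf a}(1-\cos\mathbf q\cdot\mathbf a).
$$

Take $n\le1$, and put $p=n/2$ and $v=y^3\Lambda(\mathbf q)/2$. Then $\langle\mathcal Z\rangle=2pv$.

With probability $p$ the origin carries a bipolaron, and then $\mathcal Z=v$ by (i). The empty sites, which have probability $1-p$, must contribute the other $pv$ to the mean. The Schwarz inequality gives

$$
\langle\mathcal Z^2\rangle\ge v^2\Big(p+\frac{p^2}{1-p}\Big).
$$

Subtracting $4p^2v^2$, we find that the variance is at least $v^2p(1-2p)^2/(1-p)$. Hence

$$
\Gamma(\mathbf q)\ge\frac{|1-n|}{\sqrt{n(2-n)}}\;\delta\omega_0(\mathbf q). \tag{4.9}
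$$

At any $n\ne1$, the line is thus broadened or split at the same order as it is shifted. A single renormalized phonon energy does not exist.

**SDW regime, any dimension.** Take $n\le1$. From (ii) and (iii),

$$
\langle w\rangle=\begin{cases}n/2,& n\le\frac12,\quad y<\frac12,\\[3pt]
(1-n)/2+y^3\langle Q\rangle,& n>\frac12,\quad y<\frac1{2z},\end{cases} \tag{4.10}
$$

where $0\le\langle Q\rangle\le2n-1$ in the second line.

In the first case (S) holds. The argument leading to Eq. (4.9) applies with $p=n$ and gives

$$
\frac{\Gamma(\mathbf q)}{\delta\omega_0(\mathbf q)}\ge\frac{1-2n}{2\sqrt{n(1-n)}} .
$$

In the second case, the hole contribution does not depend on $U_{ee}$. It exceeds the spin contribution, which is all that Eq. (1.1) contains, once the doping $1-n$ exceeds $2y^3$. A small doping therefore dominates the softening of a strongly correlated insulator.

**SDW regime, one dimension.** The ground states found in Appendix C give, for $0<y<1$ with $y\neq1/2$,

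$$
\langle w\rangle=\begin{cases}
n/2,& y<\frac12,\quad n\le\frac12,\\[2pt]
(1-n)/2+(2n-1)y^3,& y<\frac12,\quad\frac12\le n\le\frac23,\\[2pt]
n(1+2y^3)/4,& y>\frac12,\quad n\le\frac23,\\[2pt]
(1-n)(\frac12+y^3)+(3n-2)\,y^3\ln2,&\frac23\le n\le1.
\end{cases} \tag{4.11}
$$

For $n\le2/3$ the spin clusters are finite, so Eq. (4.7) holds without further assumptions. At $n=2/3$, for example, the weights $\bar w_b$ repeat as $(\frac14,\frac14,y^3)$. The line then splits into three branches, given by the roots of

$$
\lambda^3-(1+2y^3)\lambda^2+\Big(\frac3{16}+\frac{3y^3}2\Big)\lambda=\frac{y^3}8(1-\cos3q). \tag{4.12}
$$

## V. Conclusion and Discussion

We have determined the strong-coupling phonon shift of the HH model at every filling, for $t\ll g$ and uniformly in the system size. The phonons average over the fast spins but resolve the frozen charges. The sharp mode found by HT at half filling is therefore special: in the doped CDW regime, it is replaced by a line whose width is at least of the order of its shift.

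Several points remain open.

- We have not proved (S) for infinite spin clusters, although we expect it in the absence of valence-bond order. Equations (4.6) and (4.8)–(4.12) do not rely on this expectation.
- Where $H_{\rm eff}$ has degenerate charge configurations, the distribution entering Eq. (4.7) is selected by higher orders in $t$. Equations (4.8)–(4.11) hold whichever distribution is selected.
- For $u=0$, and for the SDW regime in $d\ge2$ outside the ranges in Eq. (4.10), the theorem holds but we have not evaluated the bond averages away from the cases stated above.
- The region $t\gtrsim g$, where spin excitations reach the phonon energy, is not covered.

## Appendix A: Local estimates

Throughout this Appendix, $\varphi$ is a unit vector in the range of $\Pi$. We write $V=\omega_0\eta_i^2/4+e(\rho_i)$ for the on-site potential. We repeatedly use the fact that $\mathcal H\varphi$ also lies in the range of $\Pi$ and has norm at most $\kappa$.

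**The tail.** We use Agmon's method [12]. Let $s(X_i)$ be the distance to the nearest admissible center, capped at $r\sqrt\alpha$. Then $V\ge\omega_0s^2/4$. Put

$$
s_0^2=16\kappa/\omega_0,\qquad F=\max(s^2-s_0^2,0)/8,\qquad\mathcal N=\|e^F\Pi\|<\infty .
$$

Since $F$ commutes with $K$,

$$
{\rm Re}\,(e^F\varphi,e^F\mathcal H\varphi)=\big(e^F\varphi,(\mathcal H-\omega_0F'^2)e^F\varphi\big). \tag{A1}
$$

The left side is at most $\kappa\mathcal N^2$. By Eq. (3.1) and $F'^2\le s^2/16$, the operator on the right is at least $3\omega_0s^2/16-\kappa$ for large $\alpha$. This is at least $2\kappa$ where $s\ge s_0$, and elsewhere $F=0$. The right side is therefore at least $2\kappa\|e^F\varphi\|^2-3\kappa$. Taking the supremum over $\varphi$ gives $\mathcal N^2\le3$.

Since $s_0^2=o(\alpha)$, the part of $\varphi$ with $s\ge r\sqrt\alpha/4$ is negligible. Let $\tilde\chi$ be a smooth cutoff supported in that region and equal to 1 on the tail. Then

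$$
\|\tilde\chi P_i\varphi\|^2\le\|\tilde\chi^2\varphi\|\,\|P_i^2\varphi\|+2\|(\tilde\chi^2)'\varphi\|\,\|P_i\varphi\|,\qquad
\|\tilde\chi\eta_i\varphi\|^2\le\|\tilde\chi^2\varphi\|\,\|\eta_i^2\varphi\| .
$$

Both expressions are negligible by Eq. (3.2).

**Proof of Eq. (3.4).** Suppose that a vector $v$ is supported where $X_i$ lies in a well $m$ and $\rho_i\ne m$. On this support $V\ge U_{ph}/4$. Equation (3.1) gives $(v,\mathcal Hv)\ge U_{ph}\|v\|^2/5$, and hence

$$
\|v\|\le5\|\mathcal Hv\|/U_{ph}. \tag{A2}
$$

Take $v=R_i^\sigma\varphi$ with $\sigma\ne0$. Up to negligible terms,

$$
\mathcal HR_i^\sigma\varphi=R_i^\sigma\mathcal H\varphi+K_iR_i^\sigma\varphi-R_i^\sigma K_i\varphi . \tag{A3}
$$

It follows that $U_{ph}\|R_i^\sigma\Pi\|\le5\kappa\|R_i^\sigma\Pi\|+Ct$, which is the first bound. The second follows because $\sum_\sigma R_i^\sigma=1$ off the tail.

**Proof of Eq. (3.6).** By Eq. (3.4), the first two terms on the right of Eq. (A3) are $O(\epsilon\kappa)$. In the last term we may replace $\varphi$ by $G\varphi$ at a cost $O(t\epsilon)$. For $\sigma=+1$, this gives

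$$
\mathcal HR_i^{+1}\varphi=t\sum_jT_{ij}G\varphi+O(\epsilon\kappa).
$$

On the other hand, $\mathcal HY_{ij}\varphi=Y_{ij}\mathcal H\varphi+[H,Y_{ij}]\varphi$, and the first term is $O(\epsilon\kappa)$. The commutator has three parts.

- The potential energy gives $tT_{ij}G\varphi$, up to negligible terms.
- The hopping gives $O(t\epsilon)$.
- The kinetic energy of the ions gives $O(\omega_0\epsilon\,\alpha^{-1/2}\sqrt{\kappa/\omega_0})$, since each derivative of the denominator brings a relative factor $O(\alpha^{-1/2})$.

Thus $v=R_i^{+1}\varphi-\sum_jY_{ij}\varphi$ satisfies $\|\mathcal Hv\|\le C\epsilon\kappa$. It has the support required for Eq. (A2), and the claim follows. The case $\sigma=-1$ is identical. For $\sigma=\pm2$, we use $R_i^\sigma K_iG=0$.

**Proof of Eq. (3.8).** Up to negligible terms, $\Pi T_{ij}G=\Pi R_i^{+1}T_{ij}G$. We insert the adjoint of Eq. (3.6) and note that $Y_{ik}^\dagger T_{ij}G=0$ for $k\ne j$. Using also $\|\xi\Pi\|=o(\sqrt\alpha)$ and Eq. (3.4), we get

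$$
\Pi T_{ij}G=t\,\Pi\,W_{ij}\Delta_{ij}^{-1}G+o(\epsilon). \tag{A4}
$$

Up to negligible terms, $\Pi[H,\hat O]\Pi=\Pi[K,\hat O]\Pi$. Only bonds that touch the support of $O$ contribute. On such a bond, the hop leaves a mismatched charge on a site of the support, so $\|\Pi T_{ij}\hat O\|\le C\epsilon$. We may therefore insert further factors $G_k$ in $\Pi T_{ij}\hat O\Pi$ at a cost $O(\epsilon^2)$. Equation (A4) then gives

$$
\Pi T_{ij}\hat O\Pi=t\,\Pi W_{ij}\Delta_{ij}^{-1}O\,\Pi+o(\epsilon).
$$

Summing this relation and its adjoint counterpart over the bonds proves Eq. (3.8).

## Appendix B: Variational property

For admissible $m$, let $\pi_m=\|\chi_m(X_i)\psi\|^2$. These numbers converge to the concentrations in the limit state.

**Lower bound.** Since $GT_{ij}G=0$ and $\|(1-G)\psi\|\le C\epsilon$, we have

$$
(\psi,T_{ij}\psi)=(\psi,T_{ij}G\psi)+(\psi,GT_{ij}\psi)+O(\epsilon^2).
$$

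Equation (A4) then gives $(\psi,K\psi)=2J(\psi,H_{\rm eff}\psi)+o(NJ)$.

Next we localize $h_i$ with the partition of unity formed by the $\chi_m^2$ and their complement. The localization error is supported on the tail and is negligible. The complement contributes a nonnegative term. In the well $m$, the oscillator centered there has nonnegative energy, so

$$
h_i\ge e(m)+V(\rho_i,X_i)-V(m,X_i).
$$

We evaluate the potential difference with Eq. (3.6). For each hop $j\to i$, the differences at its two ends add up to $\Delta_{ij}+g(\xi_i-\xi_j)$. The hop therefore contributes $t^2(\psi,W_{ij}\Delta_{ij}^{-1}\psi)+o(J)$. Adding the hopping energy, we obtain

$$
E_0\ge N\sum_me(m)\pi_m+J(\psi,H_{\rm eff}\psi)-o(NJ). \tag{B1}
$$

**Upper bound.** We use the usual unitary transformation of the large-$U$ expansion [13]. Let $\Phi$ have definite admissible charges and any spin state, with every oscillator in its displaced vacuum. Let $\Pi^0_{ij}$ project on admissible charges and displaced vacua at $i$ and $j$. Define

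$$
S=t\sum_{i,j}\big(T_{ij}\Delta_{ij}^{-1}\Pi^0_{ij}-{\rm h.c.}\big).
$$

Its local terms have norm $O(\epsilon)$. Moreover,

$$
[h_i+h_j,T_{ij}\Pi^0_{ij}]=T_{ij}\,[\Delta_{ij}+g(\eta_i-\eta_j)]\,\Pi^0_{ij},
$$

so the local terms of $[H,S]$ have norm $O(t)$. In the expansion of $e^{-S}He^S$, the term $[[K,S],S]$ and the third-order Taylor remainder are therefore $O(Nt\epsilon^2)=o(NJ)$.

Terms of first order in $t$ change the charges and have zero mean in $\Phi$. The conjugate part of $S$ acts on $\Phi$ only through the negligible overlap of different vacua. At second order, $[K,S]$ gives $2J(\Phi,H_{\rm eff}\Phi)$, and $\frac12[[H-K,S],S]$ gives $-J(\Phi,H_{\rm eff}\Phi)$. Hence

$$
E_0\le\Big(\Phi,\Big[\sum_ie(\rho_i)+JH_{\rm eff}\Big]\Phi\Big)+o(NJ). \tag{B2}
$$

The same bound holds for mixtures of such states.

Now take any translation-invariant state with the limiting concentrations, and restrict it to an $L^d$ box. This changes $H_{\rm eff}$ per site by $O(1/L)$. Admix uniform charge configurations with a weight $o(1)$, so that the concentrations equal $\pi_m$ up to negligible terms. The terms containing $e(m)$ then cancel between Eqs. (B1) and (B2). Dividing by $NJ$ and taking the limit proves the variational property.

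## Appendix C: Ground states in the SDW regime

**Proof of (iii).** Up to a function of the filling, the energy per site is $\mathcal E=b-zy\langle Q\rangle$, where $b$ is the number of hole-hole bonds per site. Suppose that $b>0$.

Fill every hole on the even sublattice that has a hole neighbor, and average over translations. This adds $k\le b$ electrons per site and removes all hole-hole bonds. Since $Q_{ij}\ge0$, the new energy satisfies $\mathcal E'\le\mathcal E-b$. The new state has $z(n+k-\frac12)$ bonds of type $(1,1)$ per site, so

$$
|\mathcal E'|\le2yz\,(n+k-\tfrac12).
$$

Restore the filling $n$ by admixing the checkerboard, which has filling $\frac12$ and $\mathcal E=0$, with weight $k/(n+k-\frac12)$. This costs at most $2yzk$. The net change is at most $-(1-2yz)b<0$, contradicting the variational property.

**Open Heisenberg chains.** Let $q_\ell$ be the largest eigenvalue of $\sum_{i=1}^{\ell-1}Q_{i,i+1}$. Then

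$$
q_1=0,\qquad q_2=1,\qquad q_3=\tfrac32,\qquad q_4=\tfrac12(3+\sqrt3),
$$

and $q_\ell/\ell\to\ln2$ [14]. The reflection argument of Kennedy, Lieb, and Shastry [15] gives

$$
q_{k+l}\le\tfrac12(q_{2k}+q_{2l}). \tag{C1}
$$

To see this, rotate the last $l$ spins by $\pi$ about the $y$ axis. The connecting bond becomes $\frac14+\sum_\beta\tau_\beta\otimes\tau_\beta$, with the real matrices $\tau_\beta=S^x,S^z,iS^y$. The other bonds are unchanged.

Write a real maximizing vector in Schmidt form, $\sum_ad_a|a\rangle|a'\rangle$ with $d_a\ge0$. The connecting bond contributes

$$
\tfrac14+\sum_{\beta,a,b}d_ad_b\,\langle a|\tau_\beta|b\rangle\langle a'|\tau_\beta|b'\rangle .
$$

This is at most the mean of its values in the mirror states $\sum_ad_a|a\rangle|a\rangle$ and $\sum_ad_a|a'\rangle|a'\rangle$. For the remaining bonds the same comparison is an equality. This proves Eq. (C1).

It follows that $q_{2k}$ is convex in $k$, so its increments are at most $2\ln2$. Also $q_{2k+1}\le(q_{2k}+q_{2k+2})/2$. Thus $q_\ell\le q_4+(\ell-4)\ln2$ for $\ell\ge4$. Comparing $q_3$ and $q_4$ directly with $1+\ln 2$ and $1+2\ln 2$, we conclude that

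$$
q_\ell\le1+(\ell-2)\ln2-0.02\qquad(\ell\ge3). \tag{C2}
$$

**The doped chain.** A translation-invariant state has a component without holes, of weight $a$, whose lowest energy per site is $-2y\ln2$. The rest consists of blocks, each formed by one hole followed by $\ell\ge0$ electrons. Their densities $c_\ell$ satisfy

$$
\sum_\ell c_\ell=1-n,\qquad a+\sum_\ell\ell\,c_\ell=n .
$$

The lowest energy of a block is $0$ for $\ell=0$ and $-1-2yq_\ell$ for $\ell\ge1$.

The minimum is given by the lower convex hull of these energies as a function of $\ell$. By Eq. (C2), all $\ell\ge3$ lie strictly above the ray of slope $-2y\ln2$ that starts at $\ell=2$. For $y<1/2$, the slopes $-1<-2y<-2y\ln2$ show that the vertices are $\ell=0,1,2$. For $1/2<y<1$, the vertices are $\ell=0,2$. Hence:

- For $y<1/2$ and $n\le1/2$, we have $c_1=n$.
- For $y<1/2$ and $1/2\le n\le2/3$, we have $c_1=2-3n$ and $c_2=2n-1$.
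- For $y>1/2$ and $n\le2/3$, we have $c_2=n/2$.
- For $n\ge2/3$, we have $c_2=1-n$ and $a=3n-2$. A dimer crystal coexists with the Heisenberg chain.

Blocks with $\ell=1$ and $\ell=2$ carry total weights $\sum_b\bar w_b=\frac12$ and $\frac12+y^3$, respectively. The Heisenberg chain carries $y^3\ln2$ per site. This gives Eq. (4.11).
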